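\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\dpp}{\textsc{$k$-DPP}}
\newcommand{\msdpp}{\textsc{Min-Sum $k$-DPP}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}
\newcommand{\an}{\mathsf{n}}
\renewcommand{\ae}{\mathsf{e}}
\newcommand{\as}{\mathsf{s}}

\title{Directed disjoint paths are hard with lengths in the plane,\\ and hard without lengths when a butterfly minor is excluded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Marx, Pilipczuk, and Pilipczuk proved that $k$ vertex-disjoint paths with prescribed endpoints can be found in a planar directed graph in time $f(k)\cdot n^{O(1)}$. We show that their theorem extends neither to shortest solutions nor to all classes that exclude a directed minor. First, minimizing the total length of the paths in a planar directed graph is W[1]-hard parameterized by $k$, even with unit lengths, and requires time $n^{\Omega(\sqrt{k})}$ under the Exponential Time Hypothesis. Second, there is a fixed tree $T$ such that the problem without lengths is NP-hard for two paths on directed graphs that exclude the bidirected version of $T$ as a butterfly minor.
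\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the following routing problem and its optimization version.

\begin{center}
\fbox{\parbox{0.8\linewidth}{
$k$-Vertex-Disjoint Paths Problem (\dpp)

\begin{tabularx}{\linewidth}{rX}
\textbf{Input:} & A directed graph $G$ and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$.\\
\textbf{Question:} & Are there pairwise vertex-disjoint directed paths, one from $s_i$ to $t_i$ for each $i$?
\end{tabularx}}}
\end{center}

In \msdpp{} the arcs have nonnegative integer lengths, and the total length of the paths must not exceed a given bound. Throughout, paths are directed and ``disjoint'' means vertex-disjoint.

The undirected version of \dpp{} is fixed-parameter tractable, by a theorem of Robertson and Seymour~\cite{RS13}. The directed version is NP-hard already for $k=2$~\cite{FHW}. On planar directed graphs, Schrijver~\cite{Sch} solved it in time $n^{O(k)}$, and this was later improved as follows.

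\begin{theorem}[Cygan, Marx, Pilipczuk, and Pilipczuk \cite{CMPP}]\label{thm:cmpp}
\dpp{} has a $2^{2^{O(k^2)}}\cdot n^{O(1)}$-time algorithm on planar directed graphs.
\end{theorem}

Two questions suggest themselves. Can a \emph{shortest} solution be found in fixed-parameter time? And can planarity be replaced by an excluded directed minor, as a directed counterpart of the Graph Minors series would suggest? We answer both in the negative.

Consider lengths first. The known results on the min-sum problem in planar graphs restrict the terminals or the graph. Colin de Verdi\`ere and Schrijver~\cite{CS} solve the directed case in which the sources lie on one face and the sinks on another. Kobayashi and Sommer~\cite{KS} treat further undirected cases with at most three paths, and Mari et al.~\cite{MMPS} prove fixed-parameter tractability on undirected grids. In general undirected graphs, Bj\"orklund and Husfeldt~\cite{BH} give a randomized polynomial-time algorithm for two paths.

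More is known for the special case in which every path must itself be a shortest path. This case is polynomial for fixed $k$ in directed graphs with positive lengths~\cite{Amiri,CQW,LRS}, and fixed-parameter tractable in undirected planar graphs~\cite{PSW}. It is W[1]-hard in general graphs~\cite{Lochet}, but the hard instances for vertex-disjoint paths are not planar. To our knowledge, no parameterized lower bound was known for the min-sum problem in planar graphs, directed or not. Our first result gives one.

\begin{theorem}\label{thm:minsum}
\msdpp{} on planar directed graphs is W[1]-hard parameterized by $k$, even if every arc has length $1$. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $f(k)\cdot n^{o(\sqrt{k})}$ for any computable function $f$.
\end{theorem}

We turn to minors. An arc $uv$ is \emph{butterfly contractible} if it is the only arc leaving $u$ or the only arc entering $v$. A \emph{butterfly minor} of $G$ is a graph obtained from $G$ by deleting vertices and arcs and contracting such arcs. For an undirected graph $F$, let $\bi F$ be the directed graph with two opposite arcs for each edge of $F$.

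The authors of~\cite{CMPP} asked whether a structure theory like the undirected one could be applied to directed disjoint paths. Much of such a theory now exists for butterfly minors. It includes the Directed Grid Theorem~\cite{KK}, a flat wall theorem~\cite{GKKK}, and a decomposition into tangles~\cite{GKKK2}. It cannot give fixed-parameter tractability, because \dpp{} is W[1]-hard on acyclic graphs~\cite{Slivkins}, even on those without large acyclic grid minors~\cite{KLMS}. However, acyclic graphs, graphs of bounded directed treewidth, and planar graphs all admit polynomial-time algorithms for every fixed $k$~\cite{FHW,JRST,Sch}. Each of these classes excludes some $\bi{K_h}$, so one could hope that this is their common reason for tractability. Our second result shows that it is not.

\begin{theorem}\label{thm:butterfly}
Let $T$ be the complete ternary tree of height $57$, and let $F$ be any undirected graph that has $T$ as a minor. Then \dpp{} with $k=2$ is NP-hard on directed graphs that do not have $\bi F$ as a butterfly minor.
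\end{theorem}

The theorem applies to $T$ itself, to large cliques and grids, and to every graph of sufficiently large pathwidth~\cite{BRST}. We have not optimized the height, but the tree cannot be replaced by a path unless $\mathrm{P}=\mathrm{NP}$. Indeed, large cylindrical grids contain long bidirected paths as butterfly minors. Excluding a bidirected path therefore bounds the directed treewidth~\cite{KK}, and then \dpp{} is polynomial for fixed $k$~\cite{JRST}.

Both proofs rest on pairs of paths that run side by side in opposite directions. The main steps are these.

\begin{itemize}
\item \textbf{Junctions.} Three paths that meet in a grid can evaluate an arbitrary binary relation through their total length (Section~\ref{sec:junction}). The idea of encoding a pair of numbers by a meeting point in a weighted grid comes from Marx's lower bound for planar multiway cut~\cite{Marx12}.
\item \textbf{Pressing paths together.} Lengths that depend on the direction force two opposite paths onto adjacent lanes. This carries a number from one junction to the next (Section~\ref{sec:network}).
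\item \textbf{Interleaved spirals.} An outward spiral and an inward spiral prevent each other from skipping turns. Their turns can then transmit constraints over long distances (Section~\ref{sec:spirals}).
\item \textbf{A narrow spine.} The switches of Fortune, Hopcroft, and Wyllie~\cite{FHW} and all other crossings are confined to one radial line (Section~\ref{sec:switch}). This excludes a tree (Section~\ref{sec:tree}). Giannopoulou et al.~\cite{GKKK} had observed that crosses in a single row of a cylindrical wall need not create large clique minors.
\end{itemize}

Both of our results are lower bounds, and we fall short of the positive extension one would most like to have. We do not decide whether \dpp{} is polynomial for fixed $k$ whenever the \emph{underlying undirected} graph excludes a minor. We also make no claim about the min-sum problem in undirected planar graphs, or about the optimality of the exponent $\sqrt{k}$.

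\section{Overview of the reductions}

This section is informal, and the proofs do not depend on it.

\subsection{Three paths evaluate a relation}

Distances between two sides of a planar graph satisfy the Monge inequality. Hence a single path can express only very special functions of its two endpoints. Now place three paths in a grid, as in Figure~\ref{fig:junction}. One crosses the grid along column $x$. The other two follow the neighbouring column and turn at rows $y$ and $y+1$.

The two turning paths satisfy Monge inequalities with opposite signs. We give their lengths large terms proportional to $xy$ and $-xy$, which keep each path in its L-shape and cancel in the sum. What remains is a small perturbation that we may choose freely for each pair $(x,y)$. The straight path ensures that the same $x$ is seen at the top and at the bottom.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5,>=stealth]
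\draw[gray!60] (0,0) grid (5,5);
\draw[very thick,->] (2,-1.2) -- (2,6.2);
\draw[very thick,->,red] (3,6.2) -- (3,3) -- (6.5,3);
\draw[very thick,->,blue] (6.5,2) -- (3,2) -- (3,-1.2);
\node[left] at (2,5.7) {$x$};
\node[right] at (3,5.7) {$x+1$};
\node[right] at (6.5,3) {$y$};
\node[right] at (6.5,2) {$y+1$};
\end{tikzpicture}
\caption{The three paths in the box of a junction.}\label{fig:junction}
\end{figure}

Each of the three sides carries one incoming and one outgoing path. We reward the two for moving towards each other, so that they take adjacent lanes and define a single number. Gluing junctions along their sides then simulates a planar constraint satisfaction problem with $O(1)$ paths per constraint.

\subsection{Two spirals simulate a formula}

Picture a cylinder cut open along a radial line, which we call the spine. What remains is a planar acyclic graph. One path spirals outwards through it, the other spirals inwards, and their turns alternate. The paths cross only on the spine.

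Consecutive turns share optional vertices. If one turn is forced to bend upwards, it displaces the next turn, and so on. Such a chain, called a wire, forbids a combination of two distant choices. Shared vertices also offer each path shortcuts, but no shortcut can be taken without blocking the other path.

Wires can be nested on either side of the spine. Two nested families are enough to copy a truth assignment repeatedly, reversing its order each time. We check one clause on each copy. Finally, only boundedly many disjoint strongly connected subgraphs can reach across any point of the spine, whereas a large bidirected tree would require many.

\section{Junctions}\label{sec:junction}

Write $[N]=\{1,\dots,N\}$. Fix $N\ge 2$ and a relation $R\subseteq[N-1]^2$. For $x,y\in[N-1]$, put $\chi(x,y)=0$ if $(x,y)\in R$ and $\chi(x,y)=1$ otherwise. Let
\[
M=16N^2,\qquad C=(4N-5)M+3(N-1).
\]

\begin{defin}[box]
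The \emph{box} of $R$ has vertex set $[N]^2$. The vertex $(r,c)$ lies in row $r$, counted from the north, and column $c$, counted from the west. Neighbours in the grid are joined by arcs in both directions, with these lengths:
\begin{itemize}
\item a vertical arc has length $M$;
\item a westward arc in row $r$ has length $M+3r$;
\item the eastward arc from $(r,c)$ to $(r,c+1)$ has length $M-3r+p(r,c)$.
\end{itemize}
Here $p(r,c)=\chi(c-1,r)-\chi(c,r)$ if $r\le N-1$ and $2\le c\le N-1$, and $p(r,c)=0$ otherwise.
\end{defin}

We use three sides of the box, named $\an$, $\ae$, and $\as$ after the points of the compass. Each side $\alpha$ has \emph{gates} $g^\alpha_1,\dots,g^\alpha_N$ and a nonnegative \emph{toll} $\varphi^\alpha$:
\[
\begin{array}{ll}
g^{\an}_i=(1,i), & \varphi^{\an}(i)=(M+3)i,\\
g^{\ae}_i=(i,N), & \varphi^{\ae}(i)=\chi(N-1,i)\ \text{ for } i<N,\quad \varphi^{\ae}(N)=0,\\
g^{\as}_i=(N,N+1-i), & \varphi^{\as}(i)=M(N-i).
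\end{array}
\]
The gates of each side are numbered clockwise. Let $\alpha^+$ be the side after $\alpha$ in the cyclic order $\an,\ae,\as$.

\begin{lemma}[evaluation in a box]\label{lem:box}
Let $a^{\an},a^{\ae},a^{\as}\in[N-1]$, and put $x=a^{\an}$, $y=a^{\ae}$, and $x'=N-a^{\as}$. For each side $\alpha$, let $P^\alpha$ be a path in the box from gate number $a^\alpha+1$ of side $\alpha$ to gate number $a^{\alpha^+}$ of side $\alpha^+$. Then
\[
\sum_\alpha \bigl(\operatorname{length}(P^\alpha)+\varphi^\alpha(a^\alpha)\bigr)\ \ge\ C+\chi(x,y)+|x-x'|.
\]
If $x=x'$, then equality is attained by three disjoint paths.
\end{lemma}

\begin{proof}
Every arc has length between $M-4N$ and $M+4N$. For $d\le 2N-2$ we have $d(M+4N)<(d+1)(M-4N)$. So every shortest path in the box has the minimum possible number of arcs.

The path $P^{\an}$ goes from $(1,x+1)$ to $(y,N)$. A shortest such path uses $y-1$ southward arcs and one eastward arc out of each column $c=x+1,\dots,N-1$, in a row $r\le y$. Increasing $r$ by one decreases $-3r$ by $3$ and changes $p(r,c)$ by at most $2$. Hence the path that first goes south and then follows row $y$ is shortest. The terms $p(y,c)$ telescope to $\chi(x,y)-\chi(N-1,y)$, so
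\[
\operatorname{length}(P^{\an})+\varphi^{\ae}(y)\ \ge\ (y-1)M+(N-1-x)(M-3y)+\chi(x,y).
\]
The path $P^{\ae}$ goes from $(y+1,N)$ to $(N,x'+1)$. In the same way, it is best to follow row $y+1$ first and then go south, so
\[
\operatorname{length}(P^{\ae})\ \ge\ (N-1-y)M+(N-1-x')(M+3(y+1)).
\]
The path $P^{\as}$ goes from $(N,x')$ to $(1,x)$, so
\[
\operatorname{length}(P^{\as})\ \ge\ (N-1)M+|x-x'|(M-4N).
\]
The remaining two tolls are $(M+3)x$ and $Mx'$. Adding everything gives the lower bound
\[
C+\chi(x,y)+3(x-x')(y+1)+|x-x'|(M-4N).
\]
As $y+1\le N$ and $M-7N\ge1$, the inequality follows.

If $x=x'$, take the two L-shaped paths described above and let $P^{\as}$ follow column $x$. All three bounds are then tight. The L-shaped paths lie east of column $x$, one in rows at most $y$ and the other in rows at least $y+1$. So the three paths are disjoint.
\end{proof}

We now attach terminals to the box. The integers $K$ and $Z\ge KN$ will be chosen in the next section.

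\begin{defin}[junction]
The \emph{junction} of $R$ consists of the box and one \emph{arm} on each side $\alpha$. Omitting the superscript $\alpha$, the arm has new vertices $h_1,\dots,h_N$ (the \emph{inner line}) and $o_1,\dots,o_N$ (the \emph{outer line}). Its arcs are:
\begin{itemize}
\item \emph{entry arcs} $o_i\to h_i$ of length $2Ki$;
\item \emph{exit arcs} $g_i\to h_i$ of length $Z-Ki+\varphi(i)$;
\item arcs $h_i\to g_i$, $\ h_{i+1}\to h_i$, $\ o_i\to o_{i+1}$, and $o_{i+1}\to o_i$, all of length $0$.
\end{itemize}
The junction has three terminal pairs, namely $(o^\alpha_N,\,h^{\alpha^+}_1)$ for each side $\alpha$.
\end{defin}

An arm is drawn by continuing the grid outwards by two more lines. Thus a junction is planar, and its three outer lines lie on its outer face.

\section{Networks of junctions}\label{sec:network}

\begin{defin}[network]
A \emph{network} consists of $q$ junctions, with the same $N$ and arbitrary relations $R_J$, and a perfect matching on their arms. Matched arms belong to different junctions. Their outer lines are identified, with $o_i$ of one arm becoming $o_{N+1-i}$ of the other.

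A \emph{consistent labelling} gives every arm a number in $[N-1]$ so that
\begin{enumerate}
\item the labels of two matched arms sum to $N$; and
\item in each junction $J$, the labels satisfy $a^{\an}+a^{\as}=N$ and $(a^{\an},a^{\ae})\in R_J$.
\end{enumerate}
\end{defin}

The junctions and the matching form a cubic multigraph. Suppose it can be drawn in the plane with the arms $\an,\ae,\as$ in clockwise order at every vertex. Then the network is planar, since two facing outer lines are numbered in opposite directions.

A network has $3q$ terminal pairs and $3q/2$ pairs of matched arms. Set
\[
K=qC+1,\qquad Z=10qKN,\qquad \Theta=3qZ+\tfrac{3q}{2}K(N+4)+qC.
\]

\begin{lemma}[networks and labellings]\label{lem:network}
The terminal pairs of a network can be joined by disjoint paths of total length at most $\Theta$ if and only if the network has a consistent labelling.
\end{lemma}

\begin{proof}
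Suppose that a consistent labelling is given. In an arm with label $a$, use the two pieces
\[
o_N\to\dots\to o_{a+1}\to h_{a+1}\to g_{a+1}
\qquad\text{and}\qquad
g_a\to h_a\to\dots\to h_1 .
\]
The matched arm has label $N-a$, so it uses the vertices $o_1,\dots,o_a$ of the common outer line. Hence the pieces do not meet. Join them inside each box by the disjoint paths of Lemma~\ref{lem:box}. Apart from the toll, an arm with label $a$ contributes $Z+K(a+2)$, so a matched pair contributes $2Z+K(N+4)$. Each box together with its tolls contributes $C$. The total is $\Theta$.

Conversely, consider a solution of length at most $\Theta$. We first determine the shape of its paths. No arc leads from an inner line to an outer line. So a path that takes an entry arc of a junction stays in that junction. The path starting at $o_N^\alpha$ must therefore enter its own junction through arm $\alpha$. Its sink is in arm $\alpha^+$, so it passes through the box and uses an exit arc of that arm.

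If some path used a second exit arc, the total length would be at least
\[
(3q+1)(Z-KN)\ \ge\ 3qZ+6qKN\ >\ \Theta,
\]
where we used $N+4\le3N$ and $qC<K$. So every path uses exactly one exit arc, and it visits the box once. Each arm is thus used by exactly two pieces, of the form
\[
o_N\to\dots\to o_{c}\to h_{c}\to\dots\to h_b\to g_b
\qquad\text{and}\qquad
g_a\to h_a\to\dots\to h_1 .
\]
Disjointness on the inner line gives $a<b\le c$. The pieces have total length $Z+\varphi(a)+K(2c-a)$.

Let $\bar a,\bar b,\bar c$ be the corresponding numbers of the matched arm. Disjointness on the outer line gives $N+1-\bar c<c$. Hence
\begin{equation}\label{eq:pair}
(2c-a)+(2\bar c-\bar a)=(c+\bar c)+(c-a)+(\bar c-\bar a)\ \ge\ N+4 .
\end{equation}
Tolls and lengths in the boxes are nonnegative. If \eqref{eq:pair} were strict for some pair of arms, the total length would be at least $\Theta-qC+K>\Theta$. So equality holds for every pair. This means that $b=c=a+1$, that $\bar b=\bar c=\bar a+1$, and that $a+\bar a=N$.

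Label each arm with its number $a$. We have just verified the first condition of consistency. The boxes and tolls contribute at most $qC$ in total, and Lemma~\ref{lem:box} applies to each box. So every junction has $x=x'$ and $\chi(x,y)=0$, which is the second condition.
\end{proof}

An instance of \textsc{Grid Tiling} consists of integers $\kappa$ and $n$ and a set $S_z\subseteq[n]^2$ for each cell $z$ of a $\kappa\times\kappa$ grid. One must choose a pair from each set. Vertically adjacent cells must agree in the first coordinate, and horizontally adjacent cells in the second.

\begin{theorem}[Marx \cite{Marx07}; see {\cite[Theorem 14.28]{book}}]\label{thm:tiling}
\textsc{Grid Tiling} is W[1]-hard parameterized by $\kappa$. Unless ETH fails, it has no $f(\kappa)\cdot n^{o(\kappa)}$-time algorithm for any computable function $f$.
\end{theorem}

\begin{lemma}[from tilings to networks]\label{lem:tiling}
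Given a \textsc{Grid Tiling} instance with $\kappa\ge2$, one can construct in polynomial time a planar network with $N=n^2+1$ and $q=4\kappa(\kappa-1)$ that has a consistent labelling if and only if the instance has a solution.
\end{lemma}

\begin{proof}
Fix a bijection $\tau\colon[N-1]\to[n]^2$. For each cell $z$ and each adjacent cell $z'$, create a junction $J(z,z')$. Place the junctions of $z$ on a small circle inside $z$, rotated so that arm $\ae$ of $J(z,z')$ points at $z'$. Arm $\an$ then points counterclockwise along the circle. Match it with arm $\as$ of the next junction on the circle. This is a different junction, because every cell has at least two neighbours. Finally, match the arms $\ae$ of $J(z,z')$ and $J(z',z)$. The resulting network is planar.

Consider an unordered pair $\{z,z'\}$ of adjacent cells, with the names assigned arbitrarily. Let $j\in\{1,2\}$ be the coordinate in which they must agree. Define
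\[
R_{J(z,z')}=\{(x,\tau(x)_j):\tau(x)\in S_z\},\qquad
R_{J(z',z)}=\{(x,N-\tau(x)_j):\tau(x)\in S_{z'}\}.
\]

The conditions on the arms $\an$ and $\as$ say exactly that all junctions of a cell $z$ have the same label $a^{\an}=x_z$, and have $a^{\as}=N-x_z$. The relations say that $\tau(x_z)\in S_z$, and they determine the labels of the arms $\ae$. Two matched labels of this kind sum to $N$ exactly when $\tau(x_z)_j=\tau(x_{z'})_j$. Thus consistent labellings correspond to solutions.
\end{proof}

\section{Wires and spirals}\label{sec:spirals}

We now begin the proof of Theorem~\ref{thm:butterfly}. Fix a CNF formula with variables $v_1,\dots,v_n$ and clauses $C_1,\dots,C_m$, where $m\ge2$. In this section we reduce its satisfiability to a two-path problem in which some pairs of arcs may not be used together.

\subsection{Levels and wires}

Let $X=2nm$. The elements of $[X]$ are called \emph{levels}, and \emph{block} $j$ consists of the levels $2n(j-1)+1,\dots,2nj$. Every level $x$ carries a literal $\lambda(x)$. The literals of block $1$ are $v_1,\neg v_1,\dots,v_n,\neg v_n$, in this order. For $j<m$ and $i\in[2n]$, put
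\[
\lambda(2nj+i)=\neg\lambda(2nj+1-i).
\]
So each block lists every literal once, and levels $2i-1$ and $2i$ always carry opposite literals.

For $j<m$ and $i\in[2n]$, the interval of levels from $2nj+1-i$ to $2nj+i$ is a \emph{wire}. Its two ends carry opposite literals. Every level is an end of one or two wires.

Call a wire \emph{early} if $j$ is odd and \emph{late} if $j$ is even. Order the wires by listing the early ones by increasing size and then the late ones by decreasing size, breaking ties arbitrarily. Two wires of the same kind are disjoint if their values of $j$ differ. Otherwise the smaller one avoids both ends of the larger one. This gives the following.

\begin{observation}\label{obs:ends}
Let $x$ be an end of a wire $\omega$. If $\omega$ is early, it is the first wire containing $x$. If $\omega$ is late, it is the last wire containing $x$.
\end{observation}

\begin{defin}[sector]
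The \emph{sector} $\Sigma$ is the following directed graph. If level $x$ lies in $d$ wires, create vertices $y(x,0),\dots,y(x,d)$, and write $L_x=y(x,0)$ and $R_x=y(x,d)$. If $\omega$ is the $t$-th wire containing $x$, call $y(x,t-1)$ the \emph{entry} and $y(x,t)$ the \emph{exit} of $\omega$ on level $x$. For each wire $\omega$, add the following.
\begin{itemize}
\item For any two consecutive levels of $\omega$, a new \emph{shared vertex}. It has arcs from the entries of $\omega$ on these two levels, and arcs to the exits of $\omega$ on these two levels.
\item For each end $x$ of $\omega$, an arc from the entry to the exit of $\omega$ on level $x$. This arc is a \emph{bypass} of $\omega$ of level $x$.
\end{itemize}
A \emph{strand} is a path in $\Sigma$ from some $L_x$ to some $R_{x'}$.
\end{defin}

By Observation~\ref{obs:ends}, a bypass of level $x$ starts at $L_x$ or ends at $R_x$.

The sector is acyclic and can be drawn without crossings in a rectangle. Give each wire its own vertical strip, following the order of the wires. Put the vertices $y(x,t)$ at height $x$, between the strips, with $L_x$ on the left side of the rectangle and $R_x$ on the right side. Put each shared vertex in the strip of its wire, halfway between its two levels. An arc incident with $y(x,t)$ stays near height $x$ until it reaches the strip of its wire. Planarity yields the next observation.

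\begin{observation}\label{obs:order}
If a strand from $L_x$ to $R_{x'}$ is disjoint from a strand from $L_{\bar x}$ to $R_{\bar x'}$, and $x<\bar x$, then $x'<\bar x'$.
\end{observation}

\begin{lemma}[wires]\label{lem:wires}
Any $X$ disjoint strands use a bypass of every wire. Conversely, if one bypass is chosen for each wire, then there are disjoint strands from $L_x$ to $R_x$, for all $x\in[X]$, that use no other bypasses.
\end{lemma}

\begin{proof}
Let $\Lambda_r$ contain, for each level $x$, the vertex $y(x,t)$, where $t$ is the number of wires containing $x$ among the first $r$ wires. The $X$ vertices of $\Lambda_0$ lie on different strands.

Suppose that the same holds for $\Lambda_{r-1}$, and let $\omega$ be the $r$-th wire. The set $\Lambda_{r-1}$ contains all $|\omega|$ entries of $\omega$. The strand at each of them continues, through a bypass or a shared vertex of $\omega$, to an exit of $\omega$. These exits are distinct, so the vertices of $\Lambda_r$ again lie on different strands. As $\omega$ has only $|\omega|-1$ shared vertices, one of the strands uses a bypass. Induction proves the first claim.

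For the converse, let $x_0$ be the level of the chosen bypass of $\omega$. On level $x_0$, use this bypass. On each other level $x$ of $\omega$, go from the entry to the exit through the shared vertex on the side of $x$ that faces $x_0$. No shared vertex is used twice.
\end{proof}

\subsection{Two spirals}

Add to $\Sigma$ the \emph{return arcs}
\[
R_x\to L_{x+2}\quad(x\text{ odd},\ x\le X-3),\qquad
R_x\to L_{x-2}\quad(x\text{ even},\ x\ge4).
\]
Together with disjoint strands from $L_x$ to $R_x$ for all $x$, the return arcs form two disjoint paths. One goes from $L_1$ to $R_{X-1}$, and the other from $L_X$ to $R_2$. There is no other way to join these pairs.

\begin{lemma}[rigidity]\label{lem:rigid}
Let $P$ and $Q$ be disjoint paths in the sector with return arcs, where $P$ goes from $L_1$ to $R_{X-1}$ and $Q$ goes from $L_X$ to $R_2$. Then for every level $x$, one of them contains a strand from $L_x$ to $R_x$.
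\end{lemma}

\begin{proof}
Deleting the return arcs splits $P$ and $Q$ into disjoint strands. By Observation~\ref{obs:order}, the $t$-th lowest used vertex on the left side is joined to the $t$-th lowest used vertex on the right side.

We show by induction on odd $x$ that the lemma holds for all levels below $x$, that $L_x\in P$, and that $R_{x+1}\in Q$. This is true for $x=1$.

The strand of $P$ starting at $L_x$ ends at the lowest used vertex among $R_x,R_{x+1},\dots$. Since $R_{x+1}$ is used by $Q$, that vertex is $R_x$. If $x=X-1$, then the strand ending at $R_X$ must start at $L_X$, and we are done.

Otherwise $P$ continues along the only arc leaving $R_x$, so $L_{x+2}\in P$. The strand of $Q$ ending at $R_{x+1}$ starts at the lowest used vertex among $L_{x+1},L_{x+2},\dots$. Since $L_{x+2}$ is used by $P$, that vertex is $L_{x+1}$. The path $Q$ enters it along its only incoming arc, so $R_{x+3}\in Q$. This proves the statement for $x+2$.
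\end{proof}

\subsection{Checking the clauses}

The \emph{checker} has vertices $\sigma(i,\epsilon)$ for $0\le i\le nm$ and $\epsilon\in\{0,1\}$. The bit $\epsilon$ records whether the current clause is already satisfied.

Take $i\in[nm]$, a level $x\in\{2i-1,2i\}$, and $\epsilon\in\{0,1\}$. Let $j$ be the block of $x$. Put $\epsilon'=1$ if $\epsilon=1$ or $\lambda(x)\in C_j$, and put $\epsilon'=0$ otherwise.
\begin{itemize}
\item If $n$ does not divide $i$, add an arc $\sigma(i-1,\epsilon)\to\sigma(i,\epsilon')$.
\item If $n$ divides $i$ and $\epsilon'=1$, add an arc $\sigma(i-1,\epsilon)\to\sigma(i,0)$.
\end{itemize}
We call this arc a \emph{transition} of level $x$. Parallel transitions are kept distinct. The paths from $\sigma(0,0)$ to $\sigma(nm,0)$ correspond to the ways of choosing one level from each pair $\{2i-1,2i\}$ so that, in every block $j$, some chosen literal belongs to $C_j$.

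Let $G_0$ consist of the sector, the return arcs, the checker, and the arc $\sigma(nm,0)\to L_1$. A transition and a bypass of the same level form a \emph{forbidden pair}, and we assign that level to the pair. Each level has at most two transitions and two bypasses, and hence at most four forbidden pairs. A \emph{legal solution} in $G_0$ consists of disjoint paths from $\sigma(0,0)$ to $R_{X-1}$ and from $L_X$ to $R_2$ whose union contains no forbidden pair.

\begin{lemma}\label{lem:legal}
The formula is satisfiable if and only if $G_0$ has a legal solution.
\end{lemma}

\begin{proof}
Given a satisfying assignment, traverse the checker by choosing the levels whose literals are true. Each wire has an end whose literal is false, and we choose the bypass at that end. The strands given by Lemma~\ref{lem:wires}, together with the return arcs, complete a legal solution.

Conversely, in a legal solution the first path traverses the checker and then enters the sector at $L_1$. No arc leads back to the checker. By Lemmas~\ref{lem:rigid} and~\ref{lem:wires}, every wire has an end whose bypass is used. That end was not chosen in the checker. So if a literal is chosen in block $j<m$, its negation is not chosen in block $j+1$. Hence all blocks choose the same assignment, and this assignment satisfies every clause.
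\end{proof}

\section{Switches}\label{sec:switch}

We enforce the forbidden pairs with the switch of Fortune, Hopcroft, and Wyllie~\cite{FHW}. We include their argument for completeness.

A \emph{switch} has ten vertices $a,b,c,d,u_0,u_1,v_0,v_1,w_0,w_1$. For $i\in\{0,1\}$ it has the arcs
\[
c\to v_i\to u_i\to a,\qquad b\to u_i\to w_{1-i}\to d,\qquad w_i\to v_i .
\]
The arc $w_i\to v_i$ is \emph{lane} $i$.

Construct $G$ from $G_0$ as follows. Create a switch for each forbidden pair, and assign its two lanes to the two arcs of the pair. Replace every arc that belongs to a forbidden pair by a path that passes through all its lanes, one after another, using new arcs between them. Number the switches $1,\dots,\mu$ in nondecreasing order of level, and write $a^j,b^j,c^j,d^j$ for the corresponding vertices of switch $j$. Add the arcs
\[
a^{j+1}\to c^j\ \text{ and }\ d^j\to b^{j+1}\quad(1\le j<\mu),\qquad R_2\to c^\mu,\qquad d^\mu\to\sigma(0,0).
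\]
The terminal pairs of $G$ are $(b^1,R_{X-1})$ and $(L_X,a^1)$.

\begin{lemma}\label{lem:switch}
The two terminal pairs of $G$ can be joined by disjoint paths if and only if $G_0$ has a legal solution.
\end{lemma}

\begin{proof}
Take a legal solution. In each switch, choose $i$ so that the arc assigned to lane $i$ is unused. The paths
\begin{equation}\label{eq:switch}
b\to u_{1-i}\to w_i\to d\qquad\text{and}\qquad c\to v_i\to u_i\to a
\end{equation}
are disjoint and avoid lane $1-i$. Concatenating them over all switches and attaching the legal solution gives the required paths.

Conversely, let $P$ join $b^1$ to $R_{X-1}$, and let $Q$ join $L_X$ to $a^1$ and be disjoint from $P$. Consider a switch with $b\in P$ and $a\in Q$, as is the case for switch $1$. Let $u_i$ be the predecessor of $a$ on $Q$. Disjointness then forces the following steps in turn:
\begin{enumerate}
\item $P$ goes from $b$ to $u_{1-i}$, and $Q$ enters $u_i$ from $v_i$;
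\item $P$ goes from $u_{1-i}$ to $w_i$, since $a\in Q$;
\item $P$ goes from $w_i$ to $d$, and $Q$ enters $v_i$ from $c$.
\end{enumerate}
So $P$ and $Q$ contain the paths \eqref{eq:switch}. Only one arc leaves $d$ and only one arc enters $c$, so the same argument applies to the next switch.

By induction, $P$ begins by passing through all switches and reaching $\sigma(0,0)$. Likewise, $Q$ ends by passing through $R_2$ and then all switches. These parts occupy every switch except for one of its lanes. The remaining parts of $P$ and $Q$ can therefore use a switch only by traversing this lane, as part of the path that replaced an arc of $G_0$. They form a legal solution.
\end{proof}

\section{Excluding a tree}\label{sec:tree}

\subsection{The spine}

The \emph{spine} $Y$ of $G$ consists of all vertices $L_x$ and $R_x$, the checker, and the switches. Each of its vertices has a level:
\begin{itemize}
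\item $L_x$ and $R_x$ have level $x$;
\item $\sigma(i,\epsilon)$ has level $\max(1,2i)$;
\item the vertices of a switch have the level of its forbidden pair.
\end{itemize}
A level contains at most $2+2+4\cdot10=44$ spine vertices. The graph $G-Y$ is a subgraph of $\Sigma$, so every directed cycle of $G$ meets $Y$.

An arc or path with both ends in $Y$ \emph{crosses} $t$ if one end has level at most $t$ and the other has level greater than $t$. It crosses \emph{upwards} if it starts at the lower end, and \emph{downwards} otherwise. A \emph{hop} is a path with both ends in $Y$ whose interior is nonempty and avoids $Y$.

\begin{lemma}\label{lem:cross}
For every $t$, at most $11$ arcs of $G[Y]$ cross $t$. Moreover, a hop that crosses $t$ upwards meets every hop that crosses $t$ downwards.
\end{lemma}

\begin{proof}
At most two return arcs cross $t$. A transition becomes a path along which the levels do not decrease, and at most four of these paths cross $t$. At most two arcs between consecutive switches cross $t$. The only other arcs of $G[Y]$ that can join different levels are
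\[
\sigma(nm,0)\to L_1,\qquad R_2\to c^\mu,\qquad d^\mu\to\sigma(0,0).
\]
This gives at most $11$ arcs.

Consider an arc from a spine vertex of level $x$ to a vertex $z\notin Y$. Either it is an arc of $\Sigma$ leaving $L_x$, or it is the last arc of a replaced bypass of level $x$. In the second case the bypass does not end at $R_x$, so it starts at $L_x$. In both cases, $L_x\to z$ is an arc of $\Sigma$. Symmetrically, if $G$ has an arc from $z\notin Y$ to a spine vertex of level $x'$, then $z\to R_{x'}$ is an arc of $\Sigma$.

Hence a hop from level $x$ to level $x'$ has the same interior as a strand from $L_x$ to $R_{x'}$. For two hops crossing $t$ in opposite directions, these strands meet by Observation~\ref{obs:order}. Their endpoints are distinct, so their interiors meet.
\end{proof}

A subgraph \emph{straddles} $t$ if it contains a spine vertex of level at most $t$ and a spine vertex of level at least $t$. The two vertices may coincide.

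\begin{lemma}\label{lem:straddle}
For every level $t$, at most $56$ pairwise disjoint strongly connected subgraphs of $G$ straddle $t$.
\end{lemma}

\begin{proof}
At most $44$ of the subgraphs contain a spine vertex of level $t$. At most $11$ contain an arc of $G[Y]$ that crosses $t$. Each remaining subgraph contains a path from a spine vertex below $t$ to one above $t$, and a path back. Splitting these paths at their spine vertices yields a hop that crosses $t$ upwards and a hop that crosses $t$ downwards. By Lemma~\ref{lem:cross}, any two such subgraphs meet. So at most one subgraph remains.
\end{proof}

\subsection{Bidirected minors}

Call a subgraph \emph{strong} if it is strongly connected and has an arc.

\begin{lemma}[lifting]\label{lem:lift}
If $H$ is a butterfly minor of a directed graph $D$, then there is a map from strong subgraphs of $H$ to strong subgraphs of $D$ that preserves inclusion and disjointness.
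\end{lemma}

\begin{proof}
It suffices to treat a single operation, and deletions are trivial. Suppose that $H$ is obtained by contracting the only arc $uv$ leaving $u$. The other case is symmetric. Regard the arcs of $H$ as arcs of $D$.

Map a strong subgraph $S$ of $H$ to the subgraph formed by the same arcs, together with $uv$ if some arc of $S$ ends at $u$. Every arc of $S$ that leaves the contracted vertex starts at $v$. So a closed walk covering $S$ lifts to a closed walk covering its image, and the image is strong. The map clearly preserves inclusion. It preserves disjointness because the image contains $u$ or $v$ only if $S$ contains the contracted vertex.
\end{proof}

We finish with the usual argument that ternary trees have large pathwidth.

\begin{lemma}\label{lem:tree}
If $F$ has the complete ternary tree $T$ of height $57$ as a minor, then $\bi F$ is not a butterfly minor of $G$.
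\end{lemma}

\begin{proof}
Suppose otherwise, and fix a minor model of $T$ in $F$. For a subtree $T'$ with at least one edge, the branch sets of its nodes together induce a strong subgraph of $\bi F$. Let $S(T')$ be its image in $G$ under Lemma~\ref{lem:lift}. The map $T'\mapsto S(T')$ preserves inclusion and disjointness.

Let $T_v$ be the subtree formed by a node $v$ and its descendants. We claim that if $T_v$ has height $r\ge1$, then $S(T_v)$ contains $r$ disjoint strong subgraphs that straddle a common level.

For $r=1$, the graph $S(T_v)$ contains a cycle and hence a spine vertex. It straddles the level of that vertex.

For $r>1$, apply the claim to the three children $v_1,v_2,v_3$ of $v$, numbered so that the resulting levels satisfy $t_1\le t_2\le t_3$. The graph $S(T_v-T_{v_2})$ contains $S(T_{v_1})$ and $S(T_{v_3})$, so it straddles $t_2$. It is also disjoint from $S(T_{v_2})$. Together with the $r-1$ subgraphs inside $S(T_{v_2})$, it proves the claim.

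At the root we obtain $57$ such subgraphs, contradicting Lemma~\ref{lem:straddle}.
\end{proof}

\section{Summary: proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:minsum}]
Given a \textsc{Grid Tiling} instance with $\kappa\ge2$, construct the planar network of Lemma~\ref{lem:tiling}. It has $k=3q<12\kappa^2$ terminal pairs. By Lemma~\ref{lem:network}, the instance has a solution if and only if the network has disjoint paths of total length at most $\Theta$. The size of the network and all its lengths are polynomial in $n$ and $\kappa$.

It remains to obtain unit lengths. Let $\nu$ be the number of vertices of the network. Replace each arc of length $\ell$ by a path with $\nu\ell+1$ arcs. This preserves planarity and takes polynomial time. A family of disjoint paths in the network has fewer than $\nu$ arcs. So its old length is at most $\Theta$ if and only if its new length is at most $\nu\Theta+\nu-1$. Since $k=O(\kappa^2)$, both claims follow from Theorem~\ref{thm:tiling}.
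\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:butterfly}]
Given a CNF formula, construct the graph $G$ of Section~\ref{sec:switch}, which takes polynomial time. By Lemmas~\ref{lem:legal} and~\ref{lem:switch}, its two terminal pairs can be joined by disjoint paths if and only if the formula is satisfiable. By Lemma~\ref{lem:tree}, it does not have $\bi F$ as a butterfly minor.
\end{proof}

\end{document}
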